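# Ultraviolet Renormalons and Four-Quark Couplings with Any Number of Chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Peris and de Rafael found that below the Landau scale the leading ultraviolet (UV) renormalon acts like the four-quark operators of the extended Nambu–Jona-Lasinio (ENJL) model. They calculated two chains, and argued that the couplings $G_S$ and $G_V$ appear incalculable once more chains are included. We sum all chains, self-energies included, in the large-$N_c$ limit of their amputated action. We prove that the expansions of both couplings in the number of chains converge for $|\kappa|<1/6$, where $\kappa=C_F/\beta_0$, and that this radius is exact for the scalar coupling. The large-$N_c$ value $\kappa=3/22$ lies inside. There we obtain two-sided bounds, which give $-26<\hat G_S/G_V<-16$ for the renormalization-group invariant ratio, in place of the value $+16$ found before. The same two constants fix the leading logarithms of all UV renormalon ambiguities of the vector and pseudoscalar two-point functions at low $Q^2$. These logarithms sum to the ENJL bubble series. The results concern the amputated action, not full QCD.

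## 1. Introduction.

UV renormalons have been known since the work of 't Hooft and Lautrup [1]. Parisi [2] proposed that they are equivalent to insertions of local operators, of dimension six for the leading one, and Bergère and David [3] derived this in the $1/N$ expansion of $\phi^4$ theory. In gauge theories, Vainshtein and Zakharov [4] discovered that two chains of bubbles dominate over one, because they generate four-fermion operators. They also found that further chains are not suppressed.

Peris and de Rafael [5] carried this analysis to large-$N_c$ QCD. They used an "amputated" action in which quarks interact only by exchanging the one-loop effective charge. For $Q^2$ below the Landau scale $\Lambda^2$, the UV renormalon makes the two-point functions ambiguous by terms $(Q^2/\Lambda^2)\log^2(\Lambda^2/Q^2)$. They identified these terms with the two operators of the ENJL model [6], and obtained $G_S/G_V=16$ from two chains. Since every number of chains contributes at the same order, they left $G_S$ and $G_V$ as free parameters. In ref. [7] the missing factor is described as beyond any known approximation scheme.

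Later work has settled the nature of the singularity, but not its normalization. Beneke and Smirnov [8] exponentiated the multi-chain logarithms in abelian theories, leaving a constant that must be calculated chain by chain. Beneke, Braun and Kivel [9] found the exponents in full QCD, with unknown constants. Lee [10] proposed series for the residue, whose convergence rests on an assumed form of the singularity. Explicit calculations have reached selected diagrams with two and three chains [11,12], and the region $Q^2<\Lambda^2$ has been studied in detail for one chain [13]. To our knowledge, the four-quark residues have not been summed over all chains, nor has that sum been shown to converge.

The purpose of this paper is to carry out the sum in the framework of ref. [5]. It is possible because a four-quark amplitude with two legs at zero momentum depends on a single scale. Its Borel transform then obeys a one-dimensional Volterra equation, and the four-quark coupling is the coefficient of the singularity at the end point. Borel-plane integral equations have been used before for the BFKL equation [14] and for Schwinger–Dyson equations [15]. The new steps are the control of the end point at the physical value of the parameter, and the resulting bounds.

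Section 2 gives the Borel-plane rules and the quark propagator. In Section 3 we prove convergence and bound the two couplings. Section 4 treats the two-point functions at low $Q^2$, order by order in the number of chains, and Section 5 contains the conclusions. The elementary estimates are collected in two appendices.

## 2. Planar Renormalon Calculus in the Borel Plane.

We take massless quarks and non-singlet currents, and work in Euclidean space. The chain of ref. [5] is transverse,

$$4\pi\alpha_{\rm eff}(l^2)\,\frac{T_{\mu\nu}(l)}{l^2},\qquad T_{\mu\nu}=\delta_{\mu\nu}-\frac{l_\mu l_\nu}{l^2},\qquad b_0\,\alpha_{\rm eff}(l^2)\equiv a(l^2)=\frac1{\log(l^2/\Lambda^2)} .$$

The gauge-fixing term does not contain the effective charge, and we set it to zero. With $\beta_0=4\pi b_0$, each chain brings one power of

$$\kappa=\frac{C_F}{\beta_0}\ \xrightarrow{N_c\to\infty}\ \frac3{22}.\qquad\text{We also write}\quad \lambda=3\kappa . \tag{2.1}$$

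At large $N_c$ only non-crossing chains survive. As in two dimensions [16], these are exactly the rainbow and ladder diagrams. The propagator $S=-i\!\not\!p\,F(p^2)/p^2$ and the vertex $\Gamma$ therefore satisfy

$$S^{-1}=i\!\not\!p+\mathsf KS,\qquad \Gamma=\Gamma_0-\mathsf K(S\Gamma S),$$

$$(\mathsf KX)(p)=\kappa\int\frac{d^4k}{\pi^2}\,\frac{a(l^2)}{l^2}\,T_{\mu\nu}(l)\,\gamma_\mu X(k)\gamma_\nu,\qquad l=p-k . \tag{2.2}$$

We make no further approximation to these equations.

Put $x=p^2/\Lambda^2$ and $\ell=-\log x$. Below the Landau scale the Borel representation reads

$$X(p^2)=\int_0^\infty du\,x^u\,\hat X(u),\qquad \hat a=-1 . \tag{2.3}$$

Here $u=-w$, with $w$ the Borel variable of ref. [5], so the leading UV renormalon is at $u=1$. Products become convolutions, written $*$. As usual [8], a chain is replaced by $-(l^2/\Lambda^2)^v$, and momentum integrals are defined by analytic continuation in the exponents.

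The integral (2.2) is a product in position space. For a harmonic polynomial $h_n$ of degree $n$ one has [17]

$$\int\frac{d^4k}{\pi^2}\,e^{2ik\cdot y}\frac{h_n(k)}{(k^2)^z}=i^n\,\frac{\Gamma(2+n-z)}{\Gamma(z)}\,\frac{h_n(y)}{(y^2)^{2+n-z}} . \tag{2.4}$$

Define $r(v)=\Gamma(1+v)/\Gamma(2-v)$, so that $r(v)r(1-v)=1$. The transform of $T_{\mu\nu}(l^2)^{v-1}$ is

$$r(v)\,(y^2)^{-1-v}\Big[(\tfrac12-v)\,\delta_{\mu\nu}+(1+v)\,y_\mu y_\nu/y^2\Big].$$

When it is contracted with $\gamma_\mu\cdots\gamma_\nu$, the bracket acts on Dirac matrices as

$$1\to3(1-v),\qquad \not\!y\to3v\not\!y,\qquad \gamma_\perp\to(v-2)\,\gamma_\perp , \tag{2.5}$$

where $\gamma_\perp$ is orthogonal to $y$.

Throughout, $s$ is the Borel variable before a chain is added and $u=s+v$ is its value afterwards. We put $t=1-u$, so that $s+t+v=1$. All Gamma functions then combine into

$$\rho=r(s)\,r(t)\,r(v),\qquad 1-stv\le\rho\le1 . \tag{2.6}$$

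The inequality is proved in Appendix A. It shows that $\rho$ differs from unity by at most $1/27$.

We begin with the propagator. Let $\delta+f$ be the Borel transform of $F$, and $\delta-\sigma$ that of $1/F$. By (2.4), $\not\!k\,(k^2)^{s-1}$ transforms with the factor $i(1-s^2)r(s)$, and $\not\!p\,(p^2)^u$ with $-iu(1-u^2)(2+u)r(u)$. Writing $\omega(u)=1/(1-u^2)$, we find

$$f=\sigma+\sigma*f,\qquad \sigma=\sigma_1\,(1+D),\qquad \sigma_1(u)=\frac{\lambda\,\omega(u)}{2+u},$$

$$D(u)=\int_0^uds\,\frac vu\,\rho\,(1-s^2)f(s). \tag{2.7}$$

There is no singularity at $u=0$, as expected in the Landau gauge.

Suppose that $0\le\lambda\le\frac12$ and $0\le f\le\lambda\omega/2$. Then $D\le\lambda u/4$. Since $\omega(s)\omega(v)\le\omega(s+v)$,

$$\sigma+\sigma*f\le\frac{\lambda\omega}2\left[\frac{2+\lambda u/2}{2+u}+\frac{\lambda u}2\right]\le\frac{\lambda\omega}2 .$$

The iteration of (2.7) therefore increases to a finite limit. All Taylor coefficients in $\lambda$ are non-negative, so the bounds extend to complex $\lambda$. Let $E=\delta+e$ be the Borel transform of $F^2$, with $e=2f+f*f$. For $|\lambda|\le\frac12$ and $0\le u<1$ we have shown that

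$$|\sigma|,\ |f|\le\frac{|\lambda|}2\,\omega,\qquad |D|\le\frac{|\lambda|}4\,u,\qquad |e|\le\Big(|\lambda|+\frac{|\lambda|^2u}4\Big)\,\omega . \tag{2.8}$$

## 3. The Four-Quark Amplitude with Any Number of Chains.

Consider the colour-singlet quark–antiquark amplitude at zero total momentum. One pair of legs has momentum $p$. The other has momentum zero and is contracted with $\Gamma_0=\gamma_\mu$ or $\Gamma_0=1$. The axial and pseudoscalar channels follow by chiral symmetry. This amplitude obeys

$$\varphi(p)=\kappa\,\frac{a(p^2)}{p^2}\,T_{\alpha\beta}(p)\,\gamma_\alpha\Gamma_0\gamma_\beta+\mathsf K\Big(F^2\,\frac{\not\!k\,\varphi\not\!k}{k^4}\Big). \tag{3.1}$$

Let $\hat\varphi$ be the Borel transform of $p^2\varphi$. A singularity of $\hat\varphi$ at $u=1$ makes $\varphi$ ambiguous by a term of order $1/\Lambda^2$, which is a local four-quark interaction.

The argument of $\mathsf K$ is a superposition of powers $(k^2)^{s-2}$, multiplied by spherical harmonics of degree 0 or 2. By (2.4), their Fourier transforms carry the factors $r(s)/s$ and $-r(s)/(2-s)$, respectively. The inverse transforms to $(p^2)^{u-1}$ carry $r(t)/t$ and $-r(t)/(2-t)$.

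### 3.1 The Vector Channel.

Let $n$ be the unit vector along the argument, and $\Theta_\mu=4n_\mu\!\not\!n-\gamma_\mu$. Write $\hat\varphi=\varphi_0\gamma_\mu+\varphi_2\Theta_\mu$. The two quark propagators turn these components into

$$\chi_0=\tfrac12E*(3\varphi_2-\varphi_0),\qquad \chi_2=\tfrac12E*(\varphi_0+\varphi_2).$$

According to (2.5), the chain acts as

$$\gamma_\mu\to-\tfrac32(1-v)\gamma_\mu+\tfrac12(1+v)\Theta_\mu,\qquad \Theta_\mu\to\tfrac32(1+v)\gamma_\mu+\tfrac12(5v-1)\Theta_\mu .$$

Equation (3.1) thus becomes

$$\begin{aligned}\varphi_0&=\frac{3\kappa}2+\frac{3\kappa}2\int_0^uds\,\rho\left[\Big(\frac1s+\frac1t\Big)\chi_0+\Big(\frac1t-\frac1{2-s}\Big)\chi_2\right],\\ \varphi_2&=\frac\kappa2+\frac\kappa2\int_0^uds\,\rho\left[\Big(\frac1s-\frac1{2-t}\Big)\chi_0+\frac{1-5v}{(2-s)(2-t)}\,\chi_2\right].\end{aligned} \tag{3.2}$$

We now substitute $\varphi_2=\kappa Y/2$ and $\varphi_0=3\kappa(W+Y/2)$. With $\tilde Y=E*Y$, $\tilde W=E*W$ and $c=(s+t)/[(2-s)(2-t)]$, this gives

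$$\begin{aligned}Y&=1+\kappa\int_0^uds\,\rho\left[\frac{1-5v}{(2-s)(2-t)}\,\tilde Y-3\Big(\frac1{s(2-s)}-2c\Big)\tilde W\right],\\ W&=\kappa\int_0^uds\,\rho\,\Big[\big(\omega(u)-2c\big)\,\tilde Y-3c\,\tilde W\Big].\end{aligned} \tag{3.3}$$

We have $(2-s)(2-t)\ge2(1+v)$ and $0\le2c\le1$. Each of the two differences containing $2c$ therefore lies between zero and its first term.

To solve (3.3) on the whole interval $0<u<1$, we use the norms

$$\|X\|_a=\sup_u\frac1u\int_0^u|X|\,ds,\qquad \|X\|_b=\sup_u\frac{|X(u)|}{u\,\omega(u)} .$$

By (2.8), convolution with $E$ increases them at most by the factors

$$M=1+\int_0^1(1-v)|e(v)|\,dv\le1+|\lambda|\log2+\frac{|\lambda|^2}4(1-\log2),\qquad M'=1+\frac{|\lambda|}2+\frac{|\lambda|^2}{24},$$

respectively. Equations (3.3) imply

$$\|W\|_b\le|\kappa|\big(\|\tilde Y\|_a+\tfrac34\|\tilde W\|_b\big),\qquad \|Y-1\|_a\le|\kappa|\big(0.18\,\|\tilde Y\|_a+2\log2\,\|\tilde W\|_b\big).$$

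The constants in the second inequality come from

$$\int_0^1\frac{(1-v)\,|1-5v|}{2(1+v)}\,dv<0.18,\qquad 3\int_0^1\frac{ds}{(1+s)(2-s)}=2\log2 .$$

Eliminating $W$, we obtain

$$\|\tilde Y-E*1\|_a\le M\theta\,\|\tilde Y\|_a,\qquad \theta=|\kappa|\left[0.18+\frac{2\log2\;|\kappa|M'}{1-\frac34|\kappa|M'}\right]. \tag{3.4}$$

For $|\kappa|\le1/6$ we have $M\theta<0.13$. The iteration of (3.3) hence converges uniformly on this disc, and its sum is holomorphic in $\kappa$.

As $u\to1$, $Y$ grows at most logarithmically. Moreover $\rho\to1$ uniformly and $t\,\omega(u)\to\frac12$. The second of equations (3.3) then yields

$$\lim_{u\to1}\,(1-u)\,\hat\varphi(u)=g_V\,\gamma_\mu,\qquad g_V=\frac32\,\kappa^2\int_0^1\tilde Y(u)\,du . \tag{3.5}$$

*The sum of all chains has a simple-pole singularity, whose residue $g_V$ is holomorphic for $|\kappa|<1/6$.*

For positive $\kappa$ we have $\int_0^1E*1\,du=M$, and (3.4) gives

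$$\Big|\int_0^1\tilde Y\,du-M\Big|\le\frac{M^2\theta}{1-M\theta}.$$

At $\kappa=3/22$ one finds $\theta<0.061$ and $M<1.297$. Also $e\ge2\sigma_1$, so that $M\ge1+2\lambda\log\frac43>1.235$. The result for the vector channel is

$$1.13<\frac{g_V}{\frac32\kappa^2}<1.41\qquad(\kappa=3/22). \tag{3.6}$$

### 3.2 The Scalar Channel.

Here the zero-momentum legs produce the infrared logarithms that renormalize $\bar qq$. We factor them out in the invariant normalization

$$\Gamma=\ell^{-\lambda}\,[1+O(1/\ell)],\qquad p^2\varphi=-\lambda\,\ell^{\lambda-1}\,[1+O(1/\ell)] .$$

Thus $\hat\varphi\simeq-\lambda u^{-\lambda}/\Gamma(1-\lambda)$ at small $u$. The renormalized amplitude solves the homogeneous equation

$$\hat\varphi(u)=-\lambda\int_0^uds\,\rho\,\Big(\frac1s+\frac1t\Big)\,(E*\hat\varphi)(s), \tag{3.7}$$

with $\int_0^us^{-1-\lambda}ds=-u^{-\lambda}/\lambda$. As $\lambda\to0$, this rule reproduces the one-chain term of (3.1).

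The singularities at both ends of the interval can be removed exactly. Put

$$E*\hat\varphi=-\frac{\lambda\,J'}{\Gamma(2-\lambda)},\qquad J(u)=u^{1-\lambda}j(u),\qquad j(0)=1 .$$

The convolution inverse of $E$ is $\delta-b$, where $b=2\sigma-\sigma*\sigma$ and $b(0)=\lambda$. Define also $H=(1-\rho)(1/s+1/t)$, which vanishes at $v=0$. Integrating the term $1/s$ by parts, we turn (3.7) into

$$J'-b*J'=-\frac{\lambda J}{ut}+u^{-\lambda}+\lambda\int_0^u\frac{1-j(s)}{s^{1+\lambda}}\,ds+\lambda\int_0^uH\,J'\,ds . \tag{3.8}$$

Next we integrate the terms with $b$ and $H$ by parts, and introduce the integrating factor $\mu(u)=t^{-\lambda}e^{\lambda t}$. The result is

$$(u\mu j)'=\mu\,(1+X_1+X_2), \tag{3.9}$$

where

$$X_1=\lambda u^\lambda\int_0^u\frac{1-j(s)}{s^{1+\lambda}}\,ds,\qquad X_2=u^\lambda\int_0^u\beta\,s^{1-\lambda}j(s)\,ds,\qquad \beta=b'(v)-\lambda\,\partial_sH\big|_t .$$

Appendix A shows that, uniformly for $|\lambda|\le\frac12$,

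$$\beta=\frac R{(s+t)^2}+O\Big(\frac1{s+t}\Big),\qquad R=\frac\lambda3\,[1+D(1)] . \tag{3.10}$$

We solve (3.9) by iteration, starting from $j=1$, in the norm $\sup|1-j|/(u\,t^{-1/2})$. For $j=1$, $X_2$ is $O(u^2)$ near $u=0$ and $O(t^{-{\rm Re}\,\lambda}+|\log t|)$ near $u=1$. The first iterate therefore has finite norm.

Let $N(u)$ be the norm on $(0,u)$ of the difference of two iterates. By (3.10), the corresponding difference in $X_1+X_2$ is bounded by a constant times $uN(u)$.

On a short interval $(0,u_0)$ the iteration is a contraction, because its norm tends to $|\lambda|/[2(1-{\rm Re}\,\lambda)]\le\frac12$ as $u_0\to0$. Beyond $u_0$, the next difference is bounded by $C\int_0^u(1-s)^{-1/2}N(s)\,ds$. This is a Volterra inequality with an integrable kernel. The iteration thus converges uniformly for $|\lambda|\le\frac12$, and $j$ is holomorphic in $\lambda$ inside this disc.

It follows that $X_1+X_2$ differs from its value at $j=1$ by a bounded function. Hence

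$$Z=\int_0^1\mu\,(1+X_1+X_2)\,du \tag{3.11}$$

converges, locally uniformly for $|\lambda|<\frac12$, and $t^{-\lambda}J\to Z$ as $u\to1$. The left side of (3.8) is proportional to $\hat\varphi$. On its right side, all terms but the first remain bounded at $u=1$. We conclude that

$$\lim_{u\to1}\,(1-u)^{1-\lambda}\,\hat\varphi(u)=\Gamma(1-\lambda)\,g_S,\qquad g_S=\frac{9\kappa^2\,Z}{\Gamma(1-\lambda)\,\Gamma(2-\lambda)} . \tag{3.12}$$

As $\lambda\uparrow\frac12$, equations (3.10) and (3.11) give

$$Z=\frac{R\,B(1-\lambda,2-\lambda)}{1-2\lambda}+O(1),$$

where $B$ is Euler's beta function and $R>0$. *The expansion of $g_S$ in the number of chains therefore has radius of convergence exactly $1/6$ in $\kappa$.*

In Appendix B we show that $2.666<Z<3.262$ at $\lambda=9/22$. The result for the scalar channel is

$$1.97<\frac{g_S}{9\kappa^2}<2.42\qquad(\kappa=3/22). \tag{3.13}$$

### 3.3 Comments on the calculations.

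- *Two chains.* The lowest terms, $g_S=9\kappa^2$ and $g_V=\frac32\kappa^2$, can be checked directly from the box diagram. Replace $T_{\mu\nu}$ by $\delta_{\mu\nu}-\zeta\,l_\mu l_\nu/l^2$. A rung then multiplies $1$ by $4-\zeta$. It multiplies the components of $\gamma_\mu$ parallel and orthogonal to $l$ by $-2-\zeta$ and $-2+\zeta$, and the quark propagators reverse the sign of the orthogonal ones. Averaging over directions gives

$$g_S^{(2)}=(4-\zeta)^2\kappa^2,\qquad g_V^{(2)}=\tfrac14\big[(2+\zeta)^2-3(2-\zeta)^2\big]\kappa^2 . \tag{3.14}$$

- *Comparison with ref. [5].* Only the metric term of the chain was kept there. This is $\zeta=0$, which gives $16\kappa^2$ and $-2\kappa^2$. Equation (3.14) shows that the term $l_\mu l_\nu$ cannot be dropped once the crossed box has been discarded. The action has $\zeta=1$, and the sign of $g_V$ is reversed. Ladders with $\zeta=0$ and bare quark lines would also violate the vector Ward identity.

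- *The radius of convergence.* The condition $\kappa<1/6$ means $2\lambda<1$. At $2\lambda=1$, the running $\ell^{-2\lambda}$ of the scalar coupling becomes degenerate with a term $1/\ell$ induced by the self-energy renormalon. At large $N_c$, $2\lambda=9/11$. This exponent is also the large-$N_c$ limit of an eigenvalue found in ref. [9] for full QCD.

## 4. Two-Point Functions at Low $Q^2$ Values.

Now $x=Q^2/\Lambda^2$. We write $I_V$ and $I_S$ for the quark loop $-\int d^4k\,S\Gamma S/\pi^2$, projected on $\Gamma_0$. In the vector case we take the transverse part. In the scalar case both currents have the invariant normalization.

In the vector channel the one-loop self-energy and vertex are finite. In the scalar channel each vertex brings a factor $\ell^{-\lambda}$. The leading logarithms are therefore

$$I_V=\frac{Q^2}3\,\ell,\qquad I_S=-\frac{Q^2}2\,\frac{\ell^{1-2\lambda}}{1-2\lambda}. \tag{4.1}$$

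The correlators of ref. [5] are $\Pi=N_cI_V/(8\pi^2Q^2)$ and $\Psi_5=\hat m^2N_cI_S/(4\pi^2)$, where $m_u+m_d=\hat m\,\ell^{-\lambda}$. Their subtraction-free derivatives are $\mathcal A=-Q^2\,\partial\Pi/\partial Q^2$ and $\mathcal P=Q^2\,\Psi_5''/(m_u+m_d)^2$.

Let $I^\pm$ be the values obtained when all Borel contours pass above, or below, the real axis. We compare them for each fixed number of chains. The argument is Parisi's [2,3], in the diagrammatic form of ref. [8].

We use two standard properties of analytically regularized Feynman integrals [18]; see also Section 2.2 of ref. [8]. For a one-particle irreducible subgraph $h$, let $v(h)$ be the sum of its chain exponents.

1. The integral is a sum, over families of non-overlapping subgraphs, of regular functions multiplied by pole factors $1/(m-v(h))$, with $m$ an integer.
2. The residue at such a pole is the graph with $h$ contracted to a local vertex of dimension $4+2m$. The coefficient of this vertex depends only on $h$.

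Coinciding poles are separated by giving each line a small generic exponent. Removing this regulator renormalizes the inserted operators.

In every factor with $m\ge1$ we insert

$$\frac1{m-v(h)-i0}=\frac1{m-v(h)+i0}+2\pi i\,\delta\big(m-v(h)\big),$$

and collect terms according to the maximal subgraphs that carry a delta function. This expresses $I^+$ as the sum of the graphs of $I^-$ with any number of disjoint subgraphs contracted. Each contraction brings $2\pi i\,\Lambda^{-2m}$ times a momentum-independent coefficient.

We next count logarithms. Each loop supplies at most one power of $\ell$, and each chain supplies $1/\ell$. A graph with $L$ loops and $p$ chains thus grows at most like $\ell^{L-p}$, up to powers of $\log\ell$. For the original two-point graphs, $L-p=1$.

Contracting a subgraph with $2k$ quark legs raises $L-p$ by $k-1$. It costs a factor $x^m$, where $m\ge1$ and $2m\ge3k-4$. Hence $m\ge k-1$, with equality only for $k=2$ and $m=1$. At order $x^n$, the highest power $\ell^{n+1}$ therefore comes only from $n$ four-quark vertices of dimension six.

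By planarity, the subgraph behind such a vertex is a ladder with dressed rails. Its contraction splits the quark loop into two loops, with no chain joining them. A loop through which no external momentum flows is scaleless and vanishes, as does a chain with both ends on the vertex. The surviving graphs are thus strings of $n+1$ complete bubbles $I$.

To find the coefficient of the vertex, we apply the same rule to $\varphi$. The contracted ladder must now include the rung next to the zero-momentum legs, since otherwise a scaleless loop remains. The rest of the graph builds up $\Gamma(p)$. Self-energy subgraphs give terms smaller by $1/\ell$. So the leading part of $\varphi^+-\varphi^-$ is $2\pi i\,g\,\Gamma(p)/\Lambda^2$, where $g$ is the coefficient we want.

On the other hand, a singularity $\Gamma(1-\nu)(1-u)^{\nu-1}$ in (2.3) produces the discontinuity $2\pi i\,x\,\ell^{-\nu}$. Comparison with (3.5) and (3.12) shows that $g=g_V$ or $g=g_S$. This holds at each order in $\kappa$, since those limits are locally uniform in $\kappa$.

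Keeping the highest power of $\ell$ for each power of $x$ and each number of chains, and summing, we obtain

$$I^+_{V,S}=\frac{I^-_{V,S}}{1-\mathcal K\,g_{V,S}\,I^-_{V,S}/\Lambda^2},\qquad \mathcal K=2\pi i . \tag{4.2}$$

This is the ENJL bubble series for massless quarks. Its $n$-th term is the leading logarithm of the renormalon at $w=-n$.

As in ref. [5], one may regard $\mathcal K$ as an unknown constant that parametrizes the prescription and is common to both channels. The ENJL operators

$$\frac{8\pi^2}{N_c\Lambda^2}\sum_{a,b}\Big\{G_S\,(\bar q^a_Rq^b_L)(\bar q^b_Lq^a_R)-G_V\big[(\bar q^a_L\gamma^\mu q^b_L)(\bar q^b_L\gamma_\mu q^a_L)+(L\to R)\big]\Big\}$$

add $G_S/\Lambda^2$ and $-2G_V/\Lambda^2$ to the two ladder kernels. It follows that

$$G_V=-\tfrac12\,\mathcal K\,g_V,\qquad G_S(\mu)=\hat G_S\,|a(\mu^2)|^{9/11},\qquad \hat G_S=\mathcal K\,g_S ,$$

at leading order in $a(\mu^2)$. The constant $\mathcal K$ cancels in the ratio, and (3.6) and (3.13) give

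$$\boxed{\ -26<\frac{\hat G_S}{G_V}=-\frac{2g_S}{g_V}<-16\ } \tag{4.3}$$

The first term of (4.2) gives the leading ambiguities:

$$\delta\mathcal A=-\mathcal K\,\frac{N_c}{16\pi^2}\,\frac29\,g_V\,\frac{Q^2}{\Lambda^2}\,\log^2\frac{\Lambda^2}{Q^2}, \tag{4.4}$$

$$\delta\mathcal P=\mathcal K\,\frac{N_c}{16\pi^2}\,\frac{2g_S}{(1-2\lambda)^2}\,\frac{Q^2}{\Lambda^2}\,\Big(\log\frac{\Lambda^2}{Q^2}\Big)^{2-2\lambda},\qquad 2-2\lambda=\frac{13}{11}. \tag{4.5}$$

We add three comments.

- *A check.* Inserting the $\zeta=0$ values of (3.14), and dropping $\lambda$, reproduces both two-chain coefficients of ref. [5] and its ratio $+16$. Our $\mathcal K$ has the opposite sign to the one used there.

- *Large orders.* Equation (4.4) corresponds to a term $(N_c/16\pi^2)\,\frac49\,g_V/(1+w)^3$ in the Borel transform of the Adler function. Its contribution to the coefficient of $(b_0\alpha)^n$ is

$$\frac{N_c}{16\pi^2}\,C\,(-1)^{n-1}(n+1)!,\qquad 0.0070<C=\tfrac29\,g_V<0.0088 . \tag{4.6}$$

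  The value in ref. [5] is $C=-1/121$. The factor left open in ref. [7] thus lies between $-1.06$ and $-0.84$.

- *The terms omitted.* Unlike the limits of Section 3, equations (4.2) and (4.4)–(4.6) are sums of the terms that lead for each number of chains. The other terms come from quark bilinears and contact operators, and we have not summed their coefficients. In the vector channel their one-loop exponents, $0$ and $\kappa$, keep them below $\ell^2$. In the pseudoscalar channel the vertex $[\not\!q,\not\!k]$ has exponent $\kappa/2$ and can contribute $\ell^{1+5\kappa/2}=\ell^{59/44}$. So (4.5) is the four-quark part of $\delta\mathcal P$, and need not be its largest part.

## 5. Conclusions and Outlook.

In the planar amputated theory, the four-quark residues of the leading UV renormalon are calculable. They are given by (3.5) and (3.12), and their expansions in the number of chains converge at the physical value of $\kappa$. Higher chains increase the vector residue by 13 to 41 percent, and the scalar one by a factor between 1.97 and 2.42. In particular, neither residue is cancelled by the sum.

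The link with the ENJL model extends beyond a single operator insertion: the leading logarithms of the whole sequence of UV renormalons build its bubble series. The couplings, however, are not the phenomenological ones. The fit of ref. [6] has $G_S\simeq G_V>0$, whereas (4.3) gives opposite signs for every real $\mathcal K$. Adding chains therefore does not bring the two-chain ratio to the fitted value.

The amputated action is not gauge invariant, as (3.14) illustrates, and our numbers are not predictions for QCD. Going further requires the planar diagrams with gluon self-interactions. The size of $\mathcal K$, and with it the question of chiral symmetry breaking, remains outside perturbation theory.

## Appendix A

Here we prove (2.6) and (3.10). Fix $t$ and put $y=sv$. Euler's product for the Gamma function gives

$$\rho=\prod_{n\ge1}\frac{N_n+\big(1-\frac t{n+1}\big)\,y}{N_n+\big(1+\frac tn\big)\,y},\qquad N_n=n(n+1)+t(1-t). \tag{A.1}$$

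Each factor is a completely monotone function of $y$, and so is the product. Since $\sum_n(2n+1)/[n(n+1)]^2=1$ and $2\le N_n\le\frac98\,n(n+1)$, differentiation at $y=0$ yields

$$\tfrac89\,t\le-\partial_y\rho\big|_{y=0}\le t,\qquad 0\le\partial_y^2\rho\le t(1+2t). \tag{A.2}$$

Convexity now proves (2.6). By the symmetry of $\rho$, we also get $|\partial_u\rho|\le s(1-s)$ at fixed $s$.

Write $H=\eta\,v(1-v)$, with $\eta=(1-\rho)/(stv)$. From (A.2) and $y\le(1-t)^2/4$,

$$|\partial_y\eta|\le\tfrac12(1+2t),\qquad 0\le1-\eta\le\tfrac19+\tfrac18=\tfrac{17}{72}.$$

At fixed $t$,

$$-\partial_sH=\eta\,(1-2v)-v(1-v)(v-s)\,\partial_y\eta ,$$

and $|(v-s)\,\partial_y\eta|\le9/16$. With $z=|1-2v|$, this gives

$$|\partial_sH+1-2v|\le\tfrac{17}{72}\,z+\tfrac9{64}\,(1-z^2)<\tfrac14 . \tag{A.3}$$

We turn to $b'$. Put $\tau=1-v=s+t$. Then

$$2\sigma_1'(v)=\lambda\Big[\frac1{3\tau^2}-\nu\Big],\qquad \nu=\frac1{(1+v)^2}-\frac2{3(2+v)^2}.$$

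Differentiating (2.7), we have

$$D'(u)=\int_0^uds\,\Big[\frac s{u^2}\,\rho+\frac vu\,\partial_u\rho\Big](1-s^2)f(s).$$

The two terms are bounded by $|\lambda|/4$ and $|\lambda|/24$, so $|D'|\le7|\lambda|/24$. For $\lambda>0$ we have $f\ge\sigma_1$, and the first term exceeds $13\lambda/81$. In that case $D'>0$.

For $|\lambda|\le\frac12$, these bounds give $\tau^2|\sigma'(v)|\le17|\lambda|/48$. We also have

$$\int_0^v\frac{\omega(v-s)}{(1-s)^2}\,ds\le\frac v\tau+v\,\omega(v)\le\frac3{2\tau}.$$

Now write

$$b'=2\sigma_1'\,(1+D)+\Delta,\qquad \Delta=2\sigma_1D'-\sigma(0)\,\sigma-\sigma'*\sigma . \tag{A.4}$$

The three terms of $\Delta$ are bounded by $|\lambda|^2/\tau$ times $\frac7{24}$, $\frac14$ and $\frac{17}{64}$, respectively. Together with (A.3) and the bound on $D'$, this proves (3.10).

For $\lambda>0$ the first two terms of $\Delta$ have opposite signs. At $\lambda=9/22$ we therefore have $|\Delta|<0.094/\tau$.

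## Appendix B

We now bound $Z$ at $\lambda=9/22$. From (2.6)–(2.8), $f\ge\sigma_1$ and Jensen's inequality,

$$0.0844\,v\le\tfrac{26}{27}\cdot\tfrac3{14}\,\lambda v\le D(v)\le0.1023\,v .$$

The function $\nu$ is convex. Its tangent at $\tau=0.7$ and its chord give

$$0.8\,\tau-0.1\le\nu\le0.176+0.658\,\tau ,$$

and we also have $0\le v\nu\le\frac14$. Inserting these in (A.3) and (A.4), we find $P_-\le\tau^2\beta\le P_+$, where

$$\begin{aligned}P_-&=0.147-0.106\,\tau-0.594\,\tau^2+0.549\,\tau^3,\\ P_+&=0.151+0.081\,\tau-0.265\,\tau^2+0.491\,\tau^3 .\end{aligned} \tag{B.1}$$

In particular, $P_-\le0.147$, $\ 0<P_+\le0.458$ and $\beta\ge-0.594$.

We claim that the iteration of (3.9) preserves the inequalities

$$j_-(u)\equiv1-\tfrac13u^2-\tfrac23u^4\le j(u)\le1 . \tag{B.2}$$

If they hold, then

$$0\le X_1\le\tfrac3{35}\,u^2+\tfrac6{79}\,u^4,\qquad -\frac{0.594\,u^2}{2-\lambda}\le X_2\le\frac{0.458\,u^2}{(2-\lambda)\,t}. \tag{B.3}$$

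For the last inequality we used

$$u^\lambda\int_0^u\frac{s^{1-\lambda}\,ds}{(s+t)^2}=\frac{u^2}{2-\lambda}\,{}_2F_1(2,1;3-\lambda;u)\le\frac{u^2}{(2-\lambda)\,t}.$$

Thus $-0.38\,u^2\le X_1+X_2\le0.38\,u^2/t$. On the other hand,

$$\frac{(u\mu)'}\mu=1+\frac{\lambda u^2}t,\qquad \frac{(u\mu j_-)'}\mu\le1-u^2\Big[1-\lambda-\lambda u+\frac{10-4\lambda}3\,u^2\Big]\le1-0.57\,u^2 .$$

Since $\lambda>0.38$, integration shows that the next iterate also obeys (B.2). The solution therefore obeys it too.

It remains to bound the three terms of (3.11). The first is

$$\int_0^1\mu\,du=\sum_{k\ge0}\frac{\lambda^k}{k!\,(k+1-\lambda)}=1.9852 ,$$

to the digits shown. For the second we use $ue^t\le1$ and (B.3):

$$0\le\int_0^1\mu X_1\,du\le\tfrac3{35}\,B(1-\lambda,3-\lambda)+\tfrac6{79}\,B(1-\lambda,5-\lambda)<0.1251 .$$

The third is

$$\int_0^1\mu X_2\,du=\iint_{s+t\le1}t^{-\lambda}s^{1-\lambda}\,\beta\,\Omega\;ds\,dt,\qquad \Omega=(ue^t)^\lambda\,j(s).$$

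Because $ue^t\ge1-t^2$ and $j\ge1-s^2$, we have $1-\tau^2\le\Omega\le1$. Hence

$$P_--0.147\,\tau^2\le\tau^2\beta\,\Omega\le P_+ .$$

Integration at fixed $\tau$ gives the factor $B(1-\lambda,2-\lambda)=1.2356$. The remaining moments $\int_0^1\tau^{k-2\lambda}d\tau$, for $k=0,\dots,3$, are $\frac{11}2$, $\frac{11}{13}$, $\frac{11}{24}$ and $\frac{11}{35}$. The third term therefore lies between $0.6816$ and $1.1515$.

Adding the three terms gives $2.666<Z<3.262$. Since $\Gamma(13/22)\,\Gamma(35/22)=1.3481$, equation (3.13) follows.

## References

[1] G. 't Hooft, in *The Whys of Subnuclear Physics*, Erice 1977, ed. A. Zichichi (Plenum); B. Lautrup, Phys. Lett. B69 (1977) 109.

[2] G. Parisi, Phys. Lett. B76 (1978) 65.

[3] M.C. Bergère and F. David, Phys. Lett. B135 (1984) 412.

[4] A.I. Vainshtein and V.I. Zakharov, Phys. Rev. Lett. 73 (1994) 1207; Phys. Rev. D54 (1996) 4039.

[5] S. Peris and E. de Rafael, Nucl. Phys. B500 (1997) 325, hep-ph/9701418.

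[6] J. Bijnens, C. Bruno and E. de Rafael, Nucl. Phys. B390 (1993) 501.

[7] S. Peris, hep-ph/9709488.

[8] M. Beneke and V.A. Smirnov, Nucl. Phys. B472 (1996) 529, hep-ph/9510437.

[9] M. Beneke, V.M. Braun and N. Kivel, Phys. Lett. B404 (1997) 315, hep-ph/9703389.

[10] T. Lee, hep-ph/9703418.

[11] N.A. Dondi, G.V. Dunne, M. Reichert and F. Sannino, Phys. Rev. D102 (2020) 035005.

[12] E. Laenen, C. Marinissen and M. Vonk, arXiv:2302.13715.

[13] P.M. Brooks and C.J. Maxwell, hep-ph/0604267.

[14] K.D. Anderson, D.A. Ross and M.G. Sotiropoulos, hep-ph/9705466.

[15] M.P. Bellon and P.J. Clavier, arXiv:1411.7190.

[16] G. 't Hooft, Nucl. Phys. B75 (1974) 461.

[17] K.G. Chetyrkin, A.L. Kataev and F.V. Tkachov, Nucl. Phys. B174 (1980) 345.

[18] E.R. Speer, J. Math. Phys. 9 (1968) 1404; V.A. Smirnov, *Applied Asymptotic Expansions in Momenta and Masses* (Springer, 2002).
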